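\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Hitting time and optimal decay]{Long hitting time and the optimal speed of decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau_r(x,y)$ denote the first time at which the orbit of $x$ visits the ball $B_r(y)$. We determine how large $\log\tau_r(x,y)/(-\log r)$ can be at typical points, given the speed of mixing.

For every subpolynomial speed we construct a $C^\infty$ reparametrization of a translation flow on the three torus which mixes at least at that speed, and for which this ratio tends to infinity.

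If instead correlations decay polynomially with exponent $p$ and the invariant measure has dimension $d$, then for typical $x,y$
\[
\limsup_{r\to0}\frac{\log\tau_r(x,y)}{-\log r}\le\max\Big\{d,\frac{d+2}{p}\Big\}.
\]
This bound is attained on the $d$-torus for every $p$. Thus $p\ge1+2/d$ implies the logarithm law at almost every target, and no smaller exponent does.
\end{abstract}

\section{Introduction and statement of results}

Let $T$ be a measurable map of a separable metric space $X$ which preserves a Borel probability measure $\mu$. The hitting time of the ball $B_r(y)$ and its indicators are
\[
\tau_r(x,y)=\min\{n\ge1:T^nx\in B_r(y)\},
\]
\[
\overline R(x,y)=\limsup_{r\to0}\frac{\log\tau_r(x,y)}{-\log r},\qquad
\underline R(x,y)=\liminf_{r\to0}\frac{\log\tau_r(x,y)}{-\log r}.
\]
The \emph{logarithm law} holds at $y$ if, for almost every $x$, both indicators equal the local dimension $d_\mu(y)$. What is known about this law depends on the decay of correlations of Lipschitz observables.

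\begin{itemize}
\item Superpolynomial decay. Galatolo \cite{G2} proved that the law holds wherever $d_\mu(y)$ exists.

\item Polynomial decay, with exponent $p$. For a measure with positive continuous density on a $d$-manifold, Galatolo and Peterlongo \cite[Theorem C]{GP} proved that for every $y$ and almost every $x$
\begin{equation}\label{old}
\overline R(x,y)\le d+\frac{2d+2}{p}.
\end{equation}
Galatolo, Rousseau and Saussol \cite{GRS} then found piecewise smooth, polynomially mixing skew products for which the law fails. Haydn, Nicol, Persson and Vaienti \cite{HNPV} proved Borel--Cantelli lemmas for balls of measure $n^{-\gamma}$, $\gamma<1$, under a lower bound on $p$ which tends to infinity as $\gamma\to1$. For $\gamma=1$ they assume exponential decay and a condition on returns.

\item Subpolynomial decay. Translations of $\TT^2$ with intertwined denominators can have $\underline R=\infty$ \cite[Theorem A]{GP}; the indicators of all translations are described by the transference theorem of \cite{BL}. Galatolo and Peterlongo deduced that Fayad's mixing flow on $\TT^3$ \cite{F1,F2} has $\underline R=\infty$ \cite[Theorem B]{GP}. By \eqref{old} it does not mix polynomially, but they give no rate of mixing for it.
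\end{itemize}

We obtain optimal versions of both the example and the bound of \cite{GP}. The first result says that excluding polynomial rates is the only restriction which $\underline R=\infty$ puts on the speed of mixing.

\bigskip\noindent\textbf{Theorem A.} \textit{Let $\Phi$ be a positive sequence with $\log\Phi(n)/\log n\to0$. There is a $C^\infty$ reparametrization, with strictly positive speed, of a minimal translation flow on $\TT^3$ whose time-one map is mixing, has decay of correlations with speed $C\Phi$, and satisfies}
\[
\underline R(x,y)=\infty\qquad\textit{for every $y$ and almost every $x$.}
\]
\textit{Moreover, for all finite $j$ and $M$ there is a $C^j$ reparametrization with strictly positive speed, polynomial decay of correlations and $\underline R(x,y)\ge M$ for every $y$ and almost every $x$.}\bigskip

For instance, $\Phi(n)$ may equal $n^{-1/\log\log\log n}$ for large $n$. Fayad's flow is analytic and ours is not. This is unavoidable, since analytic reparametrizations mix at best logarithmically (Remark \ref{analytic}).

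The second result replaces \eqref{old}. It needs no regularity of $T$, and nothing about $\mu$ except the existence of its dimension.

\bigskip\noindent\textbf{Theorem B.} \textit{Suppose that $(X,T,\mu)$ has polynomial decay of correlations with exponent $p>0$, and let $0<d<\infty$.}

\textit{(i) If $d_\mu(y)=d$ for almost every $y$, then for $\mu\times\mu$-almost every $(x,y)$}
\[
d\le\underline R(x,y)\le\overline R(x,y)\le\max\Big\{d,\frac{d+2}{p}\Big\}.
\]
\textit{In particular, if $p\ge1+2/d$ the logarithm law holds at almost every target.}

\textit{(ii) For every $y$ with $d_\mu(y)=d$ and almost every $x$,}
\[
\overline R(x,y)\le\max\Big\{d+\frac{d+1}{p},\frac{2d+2}{p}\Big\}.
\]

Both bounds are strictly smaller than \eqref{old} for all $d$ and $p$. As far as we know, no finite exponent was known to imply the logarithm law at typical targets without further dynamical assumptions. The third result shows that (i) cannot be improved.

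\bigskip\noindent\textbf{Theorem C.} \textit{For every integer $d\ge1$ and every $p>0$ there are measurable maps $T,T'$ of $\TT^d$, preserving Lebesgue measure and having decay of correlations with speed $Cn^{-p}$, such that:}

\textit{(i) for $T$, $\underline R(x,y)\ge(d+2)/p$ for every $y$ and almost every $x$;}

\textit{(ii) for $T'$, $\underline R(x,y_*)\ge(2d+2)/p$ for almost every $x$, where $y_*=(\frac13,\dots,\frac13)$.}\bigskip

Hence $T$ has $\underline R=\overline R=\max\{d,(d+2)/p\}$ almost everywhere, and the threshold $1+2/d$ is exact. The map $T'$ shows that Theorem B(ii) is optimal when $p\le1+1/d$. We do not know whether B(ii) is optimal for larger $p$, nor whether smooth maps can attain the bounds.

Section \ref{basic} contains the definitions. Sections \ref{arith} and \ref{speed} prove Theorem A, Section \ref{upper} proves Theorem B, and Section \ref{sharp} proves Theorem C. The Appendix shows that $1+2/d$ is also the threshold for the shrinking target problem at typical targets. The origin of each method is indicated where it is used.

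\section{Hitting time and correlations: basic facts}\label{basic}

Balls are open and tori carry the sup distance. The letter $C$ denotes constants which may change from line to line. We put $\|f\|=\sup|f|+\operatorname{Lip}(f)$ and
\[
\Cor_n(f,g)=\int (f\circ T^n)\,g\,d\mu-\int f\,d\mu\int g\,d\mu .
\]

\begin{definition}
The system has decay of correlations with speed $\Phi$ if $|\Cor_n(f,g)|\le\|f\|\,\|g\|\,\Phi(n)$ for all $n\ge1$ and all bounded Lipschitz $f,g$. The decay is polynomial with exponent $p$ if, for each $q<p$, it has speed $C_qn^{-q}$.
\end{definition}

The local dimension is $d_\mu(y)=\lim_{r\to0}\log\mu(B_r(y))/\log r$, when the limit exists. In every system
\begin{equation}\label{lower}
\underline R(x,y)\ge d_\mu(y)\quad\text{for almost every }x,
\end{equation}
see \cite{G1}. Since $\tau_r$ is monotone in $r$, both indicators can be computed along any sequence $r=c2^{-j}$. As in \cite{GP}, upper bounds will come from a second moment.

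\begin{lemma}\label{cheb}
If $f\ge0$ is bounded and $\int f\,d\mu>0$, then
\[
\mu\{x:f(T^nx)=0\text{ for }1\le n\le N\}\le\frac{2}{N(\int f\,d\mu)^2}\sum_{n=0}^{N-1}\Cor_n(f,f)^+ .
\]
\end{lemma}

\begin{proof}
The sum $\sum_{n=1}^Nf\circ T^n$ has mean $N\int f\,d\mu$ and variance at most $2N\sum_{n<N}\Cor_n(f,f)^+$. Apply Chebyshev's inequality.
\end{proof}

\section{Intertwined denominators and long hitting time}\label{arith}

The flow follows the scheme of Yoccoz \cite{Y} and Fayad \cite{F1}, in which two coordinates take turns at being nearly resonant. Here the denominators will grow only slightly faster than by a fixed power at each step.

Fix a nondecreasing sequence of integers $\gamma_n\ge100$ and set
\[
Q_1=2^{100},\qquad Q_{n+1}=Q_n^{\gamma_n},\qquad
\omega=\Big(\sum_{n\text{ odd}}\frac1{Q_n},\ \sum_{n\text{ even}}\frac1{Q_n},\ 1\Big).
\]
Congruences are modulo $2$. Let $i(n)\in\{1,2\}$ satisfy $i(n)\equiv n$, and let $e_1,e_2,e_3$ be the standard basis. Put
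\[
P_n=\sum_{m\le n,\ m\equiv n}\frac{Q_n}{Q_m},\qquad v_n=Q_ne_{i(n)}-P_ne_3\in\mathbb Z^3,\qquad\lambda_n=v_n\cdot\omega .
\]
Then
\begin{equation}\label{lambda}
0<P_n<Q_n,\qquad Q_n/Q_{n+2}\le\lambda_n\le2Q_n/Q_{n+2}.
\end{equation}

\begin{lemma}\label{divisors}
If $n\ge2$, $k\in\mathbb Z^3$ and $0<|k|_\infty\le Q_n^{1/2}$, then $|k\cdot\omega|\ge1/(2Q_{n+1})$. In particular the translation flow with direction $\omega$ is minimal.
\end{lemma}

\begin{proof}
We may assume $(k_1,k_2)\ne0$. Write $k\cdot\omega=M/Q_{n-1}+\rho$, with $M\in\mathbb Z$ and $\rho=\sum_{m\ge n}k_{i(m)}/Q_m$. Since $|\rho|\le2Q_n^{-1/2}\le1/(2Q_{n-1})$, the claim holds if $M\ne0$. If $M=0$, let $m\in\{n,n+1\}$ be the first index with $k_{i(m)}\ne0$. Then $|\rho|\ge1/Q_m-2Q_n^{1/2}/Q_{m+1}\ge1/(2Q_m)$.
\end{proof}

Define
\[
h(x)=1+\sum_{n\ge1}a_n\cos(2\pi v_n\cdot x),\qquad a_n=Q_{n+1}^{-1/10}.
\]
Then $|h-1|\le\frac12$. Since $a_nQ_n^j=Q_n^{j-\gamma_n/10}$, the function $h$ is $C^j$ if $\gamma_n>10j$ eventually. So it is always $C^9$, and it is $C^\infty$ if $\gamma_n\to\infty$.

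Let $T_t$ be the flow of $\omega/h$ and let $T=T_1$. The flow preserves the probability measure $d\mu=h\,dx$. For $t\ge0$,
\begin{equation}\label{time}
T_tx=x+u\,\omega,\qquad\text{where }u=u(x,t)\le2t\text{ solves }\int_0^uh(x+s\omega)\,ds=t .
\end{equation}

The hitting time is long because the forms $v_m\cdot x$ are almost invariant. This is the easy half of the transference principle, used in the same way in \cite{GRS}.

\begin{proposition}\label{long}
For every $y$ and almost every $x$, $\underline R(x,y)\ge\frac14\lim_n\gamma_n$.
\end{proposition}

\begin{proof}
Suppose that $\dist(T_tx,y)<Q_m^{-2}$ for some $0\le t\le Q_{m+2}^{1/2}$. By \eqref{lambda} and \eqref{time}, the distance from $v_m\cdot(x-y)$ to $\mathbb Z$ is at most
\[
2Q_m\cdot Q_m^{-2}+2t\lambda_m\le3/Q_m .
\]
The set of such $x$ has Lebesgue measure at most $6/Q_m$, which is summable. So for almost every $x$, all large $m$ and $Q_{m+1}^{-2}<r\le Q_m^{-2}$, we have $\tau_r(x,y)>Q_{m+2}^{1/2}\ge r^{-\gamma_{m+1}/4}$.
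\end{proof}

\section{Speed of mixing of the reparametrized flow}\label{speed}

Fix $n\ge3$ and a time
\begin{equation}\label{window}
Q_{n+1}^{1/2}\le t\le Q_{n+2}^{1/2}.
\end{equation}
Constants will not depend on $n$ or $t$. Write $\partial=\partial/\partial x_{i(n)}$ and
\[
\sigma(x)=\sin(2\pi v_n\cdot x),\qquad\delta=Q_n^{-1/10},\qquad\Lambda=2\pi a_nQ_nt\ge Q_n^{41}.
\]
The stretching in the direction $e_{i(n)}$ is measured by
\[
D(x)=\int_0^{u(x,t)}\partial h(x+s\omega)\,ds .
\]

\begin{lemma}\label{stretch}
Uniformly in $x$, $D=-\Lambda(\sigma+O(\delta))$.
\end{lemma}

\begin{proof}
The integral over $s\in[0,u]$ of the sine or cosine of $2\pi v_m\cdot(x+s\omega)$ is bounded in modulus by $\min\{2t,Q_{m+2}/Q_m\}$. Use the second bound for $m\le n-2$ and the first for $m\ge n-1$. Then \eqref{time} gives
\[
|u-t|\le Q_n+4ta_{n-1}=O(t\delta).
\]
Now $\partial h=-2\pi\sum_{m\equiv n}a_mQ_m\sin(2\pi v_m\cdot x)$. The terms with $m\le n-2$ contribute $O(Q_n)$ to $D$. Since $a_mQ_m\le Q_m^{-9}$, those with $m\ge n+2$ contribute $O(t/Q_{n+2})=O(1)$. Both quantities are $O(\Lambda\delta)$. The term $m=n$ contributes
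\[
-2\pi a_nQ_n\big(u\sigma+O(u^2\lambda_n)\big)=-\Lambda(\sigma+O(\delta)),
\]
because $u\lambda_n\le1/Q_n$.
\end{proof}

To turn stretching into decay, we approximate one observable by a coboundary and integrate by parts across the flow. Coboundaries are used for this purpose in \cite{FU,FFK}, and in \cite{AFK} for a reparametrization on $\TT^5$ with Lebesgue spectrum.

\begin{proposition}\label{rate}
For $t$ as in \eqref{window} and Lipschitz $f,g$,
\[
|\Cor_t(f,g)|\le C\|f\|\|g\|\,Q_{n-1}^{-1/4}\le C\|f\|\|g\|\,t^{-1/(2\gamma_{n+1}^3)} .
\]
\end{proposition}

\begin{proof}
The second inequality follows from $t^2\le Q_{n+2}\le Q_{n-1}^{\gamma_{n+1}^3}$. For the first, assume $\|f\|,\|g\|\le1$ and $\int fh\,dx=0$.

Let $\varphi$ be the Fej\'er mean of $fh$ of order $K=Q_{n-1}^{1/2}$. It has mean zero and bounded Fourier coefficients, and $\sup|\varphi-fh|\le CK^{-1/2}$. By Lemma \ref{divisors}, the equation $\omega\cdot\nabla\psi=\varphi$ is solved by a trigonometric polynomial with
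\[
\|\psi\|_{C^1}\le CK^4Q_n\le CQ_n^2 .
\]
The function $f_1=\varphi/h$ is within $CQ_{n-1}^{-1/4}$ of $f$. It is therefore enough to estimate $I=\int(f_1\circ T_t)\,gh\,dx$.

Differentiating the equation in \eqref{time} gives $(h\circ T_t)\,\partial u=-D$. The chain rule then yields
\begin{equation}\label{chain}
D\cdot(f_1\circ T_t)=(\partial\psi)\circ T_t-\partial(\psi\circ T_t).
\end{equation}
As an approximate inverse of $D$ take
\[
w=-\frac{\sigma}{\Lambda(\sigma^2+\delta)},\qquad\text{so that}\qquad|w|+|\partial w|\le\frac{CQ_n}{\Lambda\delta}.
\]
By Lemma \ref{stretch}, $|1-wD|\le C\delta/(\sigma^2+\delta)$, and so $\int|1-wD|\,dx\le C\delta^{1/2}$. Insert $1=(1-wD)+wD$ in $I$, use \eqref{chain}, and integrate by parts:
\[
I=O(\delta^{1/2})+\int ghw\cdot(\partial\psi)\circ T_t\,dx+\int\partial(ghw)\cdot\psi\circ T_t\,dx .
\]
Hence $|I|\le C\delta^{1/2}+CQ_n^3/(\Lambda\delta)\le CQ_{n-1}^{-1/4}$.
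\end{proof}

\begin{proof}[Proof of Theorem A]
The intervals \eqref{window} cover all large times, so $T$ is mixing. The numbers $\eta_n=\sup_{t\ge n+1}|\log\Phi(t)|/\log t$ decrease to zero. Let $\gamma_n\to\infty$ so slowly that $\gamma_{n+1}^3\eta_n\to0$. For large $n$ and integers $t$ as in \eqref{window},
\[
t^{-1/(2\gamma_{n+1}^3)}\le t^{-\eta_n}\le\Phi(t).
\]
The function $h$ is $C^\infty$, and Propositions \ref{long} and \ref{rate} give the first assertion. For the second, take $\gamma_n=\gamma$ constant, with $\gamma>\max\{100,10j,4M\}$. The speed is then $Ct^{-1/(2\gamma^3)}$.
\end{proof}

\begin{remark}\label{analytic}\upshape
Consider any smooth field $\omega/h$ on a torus, with $h>0$, whose time-one map has decay of correlations with speed $\Phi\to0$. The character $\chi_k=e^{2\pi ik\cdot x}$ has norm $O(|k|)$, its mean tends to zero as $|k|\to\infty$, and $|\chi_k\circ T_t-\chi_k|\le Ct|k\cdot\omega|$. Hence, for large $k$,
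\[
\Phi(t)\ge c|k|^{-2}\quad\text{whenever}\quad t\,|k\cdot\omega|\le c .
\]
The equation $\omega\cdot\nabla\psi=h-\int h\,dx$ has no smooth solution, since a solution would conjugate the flow to a translation flow. If $h$ is $C^\infty$, it follows that for each $j$ infinitely many $k$ satisfy $|k\cdot\omega|\le|k|^{-j}$. The decay is then not polynomial. If $h$ is analytic, infinitely many $k$ satisfy $|k\cdot\omega|\le e^{-c'|k|}$ for some $c'>0$, and then $\limsup\Phi(t)\log^2t>0$. So neither assertion of Theorem A extends to the next class of regularity.
\end{remark}

\section{Upper bounds from decay of correlations}\label{upper}

The bounds of Theorem B are continuous in $p$, so we may assume that the speed is $Cn^{-p}$. We use the functions
\[
f_{y,r}(x)=\min\{1,\max\{0,2-\dist(x,y)/r\}\}.
\]
They equal $1$ on $B_r(y)$, vanish outside $B_{2r}(y)$ and increase with $r$. For $r\le3$ their norm is at most $C/r$.

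For $0\le\epsilon<d$ and $C_0\ge1$, let $G$ be the set of $y$ such that
\[
C_0^{-1}r^{d+\epsilon}\le\mu(B_r(y))\le C_0r^{d-\epsilon}\qquad(0<r\le1).
\]
The upper inequality then holds for all $r$. If $\epsilon>0$, each point with $d_\mu(y)=d$ lies in $G$ once $C_0$ is large. Constants below may depend on $C_0$ and $\epsilon$.

Two observations are added to the argument of \cite{GP}. First, short returns to a small ball can be counted in a larger ball whose radius is adapted to the time. This idea is familiar from the study of recurrence \cite{Co,RS}, and it gives part (ii).

\begin{proof}[Proof of Theorem B(ii)]
Let $\epsilon>0$, $y\in G$, $r\le1$, $f=f_{y,r}$ and $a=pd/(d+1)$. For $n\ge1$ put $\rho=n^{-p/(2d+2)}$, so that $\rho^{-2}n^{-p}=\rho^{2d}=n^{-a}$. If $r\ge\rho$, then $\Cor_n(f,f)\le Cr^{-2}n^{-p}\le Cn^{-a}$. If $r<\rho$, then
\[
\Cor_n(f,f)\le\int(f_{y,\rho}\circ T^n)f_{y,\rho}\,d\mu\le C\rho^{2d-2\epsilon}+C\rho^{-2}n^{-p}\le Cr^{-2\epsilon}n^{-a}.
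\]
We also have $\Cor_n(f,f)\le\int f\,d\mu\le Cr^{d-\epsilon}$ for all $n\ge0$. For $0<b<\min\{a,1\}$, a weighted geometric mean of these bounds gives
\[
\Cor_n(f,f)^+\le Cr^{d-db/a-2\epsilon}(1+n)^{-b}.
\]
By Lemma \ref{cheb},
\[
\mu\{x:\tau_{2r}(x,y)>N\}\le Cr^{-d-db/a-4\epsilon}N^{-b}.
\]
Take $r=2^{-j}$ and $N=\lceil r^{-\theta}\rceil$, with $\theta>d/a+(d+4\epsilon)/b$. The right side is summable in $j$, so $\overline R(x,y)\le\theta$ for almost every $x$. Finally let $\epsilon\to0$ and $b\to\min\{a,1\}$, and note that $d/a=(d+1)/p$.
\end{proof}

The second observation is that all the balls at a given scale together cost no more than a single one.

\begin{lemma}\label{signs}
Let $f_1,\dots,f_m$ satisfy $\|f_i\|\le L$, and suppose that at each point at most $M$ of them are nonzero. Then $\sum_i|\Cor_n(f_i,f_i)|\le CM^2L^2n^{-p}$.
\end{lemma}

\begin{proof}
Let $s_i$ be the sign of $\Cor_n(f_i,f_i)$ and let $\xi_i$ be independent random signs. The functions $f=\sum\xi_if_i$ and $g=\sum\xi_is_if_i$ have norm at most $2ML$, because at most $2M$ terms contribute to the difference of their values at two points. The expectation of $\Cor_n(f,g)$ is the sum to be estimated.
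\end{proof}

For $\rho\le1$ let $E_\rho$ be a maximal $\rho$-separated subset of $G$. The balls $B_\rho(e)$, $e\in E_\rho$, cover $G$, and the balls $B_{\rho/2}(e)$ are disjoint. Comparing measures, we find that $\#E_\rho\le C\rho^{-d-\epsilon}$, and that any ball of radius $6\rho$ contains at most $C\rho^{-2\epsilon}$ points of $E_\rho$. From now on put
\[
\rho_n=n^{-p/(d+2)},\qquad a=\frac{pd}{d+2},\qquad\text{so that}\quad\rho_n^{-2}n^{-p}=\rho_n^d=n^{-a}.
\]
For $\rho_n\le\rho\le1$ and $s\in\{\rho,3\rho\}$, Lemma \ref{signs} gives
\begin{equation}\label{net}
\sum_{e\in E_\rho}|\Cor_n(f_{e,s},f_{e,s})|\le C\rho^{-2-4\epsilon}n^{-p}\le C\rho^{-4\epsilon}n^{-a}.
\end{equation}

\begin{lemma}\label{returns}
Let $V_n(\rho)$ be the set of $x$ such that $x$ and $T^nx$ both lie in $B_{2\rho}(y)$ for some $y\in G$. If $\rho_n\le\rho\le1$, then $\mu(V_n(\rho))\le C\rho^{d-4\epsilon}$.
\end{lemma}

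\begin{proof}
For $x\in V_n(\rho)$, the two points lie in a common ball $B_{3\rho}(e)$ with $e\in E_\rho$. So by \eqref{net},
\[
\mu(V_n(\rho))\le\sum_{e\in E_\rho}\int(f_{e,3\rho}\circ T^n)f_{e,3\rho}\,d\mu\le C\rho^{-d-\epsilon}\rho^{2d-2\epsilon}+C\rho^{-4\epsilon}\rho_n^d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
The lower bound is \eqref{lower}. Let $\epsilon>0$, $r\le1$ and $W_n=\sum_{e\in E_r}\Cor_n(f_{e,r},f_{e,r})^+$. We claim that
\begin{equation}\label{W}
W_n\le Cr^{-6\epsilon}(1+n)^{-a}\qquad(n\ge0).
\end{equation}
For $n=0$ this follows from $\sum_ef_{e,r}\le Cr^{-2\epsilon}$. If $n\ge1$ and $r\ge\rho_n$, it follows from \eqref{net}. If $r<\rho_n$, the function $\sum_e(f_{e,r}\circ T^n)f_{e,r}$ is at most $Cr^{-2\epsilon}$ and vanishes outside $V_n(\rho_n)$. Lemma \ref{returns} then gives $W_n\le Cr^{-2\epsilon}\rho_n^{d-4\epsilon}\le Cr^{-6\epsilon}n^{-a}$. This proves \eqref{W}.

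If $y\in B_r(e)$ and $\tau_{3r}(x,y)>N$, then $f_{e,r}(T^nx)=0$ for $1\le n\le N$. We apply Lemma \ref{cheb} and use $\int f_{e,r}\,d\mu\ge\mu(B_r(e))$. For $0<b<\min\{a,1\}$ this gives
\begin{align*}
(\mu\times\mu)\{(x,y):y\in G,\ \tau_{3r}(x,y)>N\}
&\le\sum_{e\in E_r}\frac{2}{N\mu(B_r(e))}\sum_{n<N}\Cor_n(f_{e,r},f_{e,r})^+\\
&\le Cr^{-d-\epsilon}\frac1N\sum_{n<N}W_n\le Cr^{-d-7\epsilon}N^{-b}.
\end{align*}
Take $r=2^{-j}$ and $N=\lceil r^{-\theta}\rceil$, with $\theta>(d+7\epsilon)/b$. By the Borel--Cantelli lemma, $\overline R\le\theta$ almost everywhere on $X\times G$. Let $C_0\to\infty$, then $\epsilon\to0$ and $b\to\min\{a,1\}$. The resulting bound is $d/\min\{a,1\}=\max\{d,(d+2)/p\}$.
\end{proof}

\section{Systems attaining the bounds}\label{sharp}

The idea is to confine the orbit, for a long time, to a random set which is sparse but evenly spread. Averaging a Lipschitz function over a stratified random sample at scale $r$ produces a mean square error of order $r^{d+2}$, as in Monte Carlo integration \cite{Ba}. So such a confinement can last for a time $r^{-(d+2)/p}$. We generate the random set by a tree of digits, which recalls the nested scrambling of \cite{Ow}. The randomness is then stored in a sparse set of digits of the point itself.

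\subsection*{The construction}
Let $\mathcal A=\{0,1\}^d$, with addition modulo $2$. A \emph{labelling} is a map $F$ from the finite words over $\mathcal A$ to $\mathcal A$. Its \emph{path} $s=(s_1,s_2,\dots)$ is defined by $s_{k+1}=F(s_1\dots s_k)$ for $k\ge0$. Fix $\kappa>0$ and a set $\mathcal S$ of \emph{slow} words which is closed under taking prefixes. Both will be chosen below.

Let $(\Omega,\PP)$ be the space of sequences $(F_0,H_0,c_0,H_1,c_1,\dots)$. Here $F_0$ and the $H_t$ are labellings, $c_t=(c_t(i))_{i\ge0}$ is a sequence in $\mathcal A$, and all the symbols are independent and uniform. Read the bits of $c_t$ as the binary expansion of a uniform number $U_t\in[0,1]$. Put $L_t=\lfloor-\kappa^{-1}\log_2U_t\rfloor$, so that $\PP(L_t\ge\ell)=2^{-\kappa\ell}$ for integers $\ell\ge0$. Define
\[
F_{t+1}(w)=\begin{cases}F_t(w)&\text{if }w\in\mathcal S\text{ and }|w|\ge L_t,\\ H_t(w)&\text{otherwise.}\end{cases}
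\]
Given $c_0$, the labelling $F_1$ is uniform and independent of $(H_t,c_t)_{t\ge1}$. Hence the map
\[
\Theta(F_0,H_0,c_0,H_1,c_1,\dots)=(F_1,H_1,c_1,\dots)
\]
preserves $\PP$.

We now identify $\Omega$ with $\TT^d$. For a labelling $F$ with path $s$, and a word $w$ containing a nonzero letter, set $F^\circ(w)=F(s_1\dots s_{|w|}+w)$. These are the labels off the path. For each $K$, the labels on words of length less than $K$ correspond bijectively to
\begin{equation}\label{bij}
\big(s_1,\dots,s_K,\ (F^\circ(w))_{|w|<K}\big).
\end{equation}
Call $F_0^\circ(w)$, $H_t(w)$ and $c_t(i)$ the \emph{hidden symbols}. Give them the ranks $|w|$, $\max\{t,|w|\}$ and $\max\{t,i\}$ respectively. List them as $z_1,z_2,\dots$ in order of nondecreasing rank. Each rank occurs a finite, nonzero number of times, so $z_1,\dots,z_K$ have rank less than $K$.

By \eqref{bij}, the letters $s_k$ of the path of $F_0$ and the $z_i$ form a system of independent uniform coordinates on $\Omega$. Define $\pi=\sum_{j\ge1}b_j2^{-j}\in\TT^d$, where $b_{2^i}=z_i$ for $i\ge1$ and the remaining digits $b_j$ are $s_1,s_2,\dots$ in order. Then $\pi$ is an isomorphism, modulo null sets, from $(\Omega,\PP)$ to $\TT^d$ with Lebesgue measure. Our map is $\pi\Theta\pi^{-1}$, with the following choices.
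\begin{itemize}
\item For $T$: all words are slow, and $\kappa=(d+2)/p$.
\item For $T'$: the slow words are the prefixes of the sequence $s$ read from the digits of $y_*$, and $\kappa=(2d+2)/p$.
\end{itemize}
In both cases
\begin{equation}\label{count}
4^{-\ell}\,2^{-2d\ell}\,\#\{w\in\mathcal S:|w|=\ell\}=2^{-p\kappa\ell}.
\end{equation}

\begin{proposition}\label{decay}
Both maps have decay of correlations with speed $Cn^{-p}$.
\end{proposition}

\begin{proof}
Let $n$ be large, $\|f\|,\|g\|\le1$ and $\int f\,dx=0$. Put $J=\lceil p\log_2n\rceil$, $K=\lfloor\log_2J\rfloor$ and $Z=(z_1,\dots,z_K)$. The pair $(s,Z)$ determines the first $J$ digits of $\pi$. So the conditional expectations $\tilde f(s,Z)$ and $\tilde g(s,Z)$ of $f\circ\pi$ and $g\circ\pi$ differ from these functions by at most $2^{-J}\le n^{-p}$.

Let $\bar f(s)$ be the average of $\tilde f(s,Z)$ over $Z$. If the first $\ell$ letters of $s$ are fixed, then $\bar f$ and $\tilde g(\cdot,Z)$ oscillate by at most $2^{-\ell}$. Write $s',Z'$ for $s\circ\Theta^n,Z\circ\Theta^n$. We must estimate $\EE[\tilde f(s',Z')\tilde g(s,Z)]$.

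Let $\mathcal C$ be the $\sigma$-algebra generated by $c_0,\dots,c_{n-1}$ and the hidden symbols of rank less than $K$. Both $Z$ and $\ell=\max_{t<n}L_t$ are $\mathcal C$-measurable. So is the event $\mathcal E$ that $L_t\ge K$ for some $K\le t<n$, and
\[
\PP(\mathcal E^c)=(1-2^{-\kappa K})^{n-K}\le\exp(-nJ^{-\kappa}/2)\le Cn^{-p}.
\]

Condition on $\mathcal C$ and suppose that $\mathcal E$ holds, so that $\ell\ge K$. If $w\in\mathcal S$ and $|w|\ge\ell$, then $F_n(w)=F_0(w)$. Every other label $F_n(w)$ is \emph{fresh}: it equals $H_t(w)$, where $t<n$ is determined by $\mathcal C$ and $\max\{t,|w|\}\ge K$. Consequently the following are conditionally independent and uniform: the letters $s_1,\dots,s_K$, the labels $F_0(w)$ with $|w|\ge K$, the fresh labels, and $(H_t,c_t)_{t\ge n}$. This has three consequences.

(a) $Z'$ is uniform and independent of $(s,s')$. Indeed, $Z'$ depends only on $(F_n^\circ(w))_{|w|<K}$ and $(H_t,c_t)_{t\ge n}$. The path $s'$ depends only on $s'_1,\dots,s'_K$ and the labels $F_n(w)$ with $|w|\ge K$. Apply \eqref{bij} to $F_n$.

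(b) The prefixes $v$ of $s$ and $v'$ of $s'$ of length $\ell$ are independent and uniform, because $v'$ depends only on fresh labels.

(c) Given $(v,v')$, the continuation of each path is uniform, and the two continuations are independent unless $v=v'\in\mathcal S$. Indeed, they are read from $F_0$ on the extensions of $v$ and from $F_n$ on the extensions of $v'$. If $v\ne v'$, these sets of words are disjoint. If $v'\notin\mathcal S$, all the labels in the second set are fresh.

By (a) we may replace $\tilde f(s',Z')$ by $\bar f(s')$. Condition further on $(v,v')$. The conditional means of $\bar f(s')$ and $\tilde g(s,Z)$ are functions of $v'$ and of $v$ respectively, and the first has average zero. By (b), their product has average zero. By (c), the conditional covariance vanishes unless $v=v'\in\mathcal S$, and in that case its modulus is at most $4^{-\ell}$. So by \eqref{count}, on $\mathcal E$,
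\[
\big|\EE[\tilde f(s',Z')\tilde g(s,Z)\mid\mathcal C]\big|\le2^{-p\kappa\ell}\le2^{p\kappa}\big(\min_{t<n}U_t\big)^p .
\]
Finally, $\EE(\min_{t<n}U_t)^p=\Gamma(p+1)\Gamma(n+1)/\Gamma(n+1+p)\le Cn^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
It remains to estimate the hitting times. Let $j$ be large. Membership in a dyadic cube $\Delta$ of side $2^{-j}$ prescribes the first $k=j-\lfloor\log_2j\rfloor$ letters of the path. Call this word $v$, and suppose that it is slow. Put
\[
m=k-\lceil2\log_2j\rceil,\qquad N_j=\lfloor2^{\kappa m}/j^2\rfloor .
\]
Outside an event of probability at most $N_j2^{-\kappa m}\le j^{-2}$, we have $L_t<m$ for all $t<N_j$. Then no label on a slow word of length at least $m$ changes up to time $N_j$. A visit to $\Delta$ by that time therefore requires
\[
F_0(v_1\dots v_i)=v_{i+1}\qquad(m\le i<k),
\]
which has probability $2^{-d(k-m)}\le j^{-2}$. So $\Delta$ is visited by time $N_j$ with probability at most $2j^{-2}$.

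For $T$, every word is slow, and $B_{2^{-j}}(y)$ meets at most $3^d$ cubes. For $T'$, the ball $B_{2^{-j}/3}(y_*)$ lies in the cube containing $y_*$, whose word is slow. In both cases, by the Borel--Cantelli lemma, for almost every $x$ the hitting time of the $j$-th ball eventually exceeds $N_j$. Since $\log_2N_j=\kappa j-O(\log j)$, we obtain $\underline R\ge\kappa$.
\end{proof}

\section{Appendix: shrinking targets}

Lemma \ref{returns} also gives a dynamical Borel--Cantelli lemma at the critical size of the balls.

\begin{corollary}
Suppose that $C^{-1}r^d\le\mu(B_r(y))\le Cr^d$ for all $y\in X$ and $r\le1$, and that correlations decay polynomially with exponent $p>1+2/d$. Let $r_n\le1$ be nonincreasing, with $\sum r_n^d=\infty$. Then, for almost every $(x,y)$, $T^nx\in B_{r_n}(y)$ for infinitely many $n$.
\end{corollary}

\begin{proof}
Decreasing $p$ slightly, we may assume that the speed is $Cn^{-p}$, with $a=pd/(d+2)>1$. Lemma \ref{returns}, with $\epsilon=0$, $G=X$ and $\rho=\max\{r,\rho_n\}$, gives
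\[
\mu\{x:\dist(T^nx,x)<2r\}\le C(r^d+n^{-a}).
\]
For fixed $y$, the set of $x$ with infinitely many hits is mapped into itself by $T$, as observed in \cite{F2}. The system is mixing, so this set has measure $0$ or $1$. Let $Y$ be the set of $y$ for which the measure is $0$, and suppose $\mu(Y)>0$.

The events $A_n=\{(x,y):y\in Y,\ T^nx\in B_{r_n}(y)\}$ have measure comparable to $r_n^d$. If $m<n$ and $(x,y)\in A_m\cap A_n$, then $\dist(T^nx,T^mx)<2r_m$ and $y\in B_{r_n}(T^nx)$. Hence
\[
(\mu\times\mu)(A_m\cap A_n)\le Cr_n^d\big(r_m^d+(n-m)^{-a}\big).
\]
Since $a>1$, for large $N$ we get
\[
\sum_{m,n\le N}(\mu\times\mu)(A_m\cap A_n)\le C\Big(\sum_{n\le N}(\mu\times\mu)(A_n)\Big)^2 .
\]
By the Kochen--Stone lemma \cite{KS}, this inequality and the divergence of $\sum(\mu\times\mu)(A_n)$ imply that $\limsup A_n$ has positive measure. This contradicts the definition of $Y$.
\end{proof}

For $p<1+2/d$ the conclusion fails at every target for the map $T$ of Theorem C and $r_n=n^{-1/d}$, because infinitely many hits would imply $\underline R\le d$.

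\end{document}
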